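# On recovering $d$-stresses from their traces on homology $d$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Erdahl, Rybnikov and Ryshkov attached to every $d$-stress on an oriented $d$-manifold in $\mathbb R^d$ a $k$-stress, its trace, by a polynomial mapping $\mathfrak p_k$ of degree $r=d+1-k$. They expected these mappings to be injective for generic realizations of simplicial manifolds. For closed manifolds of this kind, with arbitrary homology, and for $2\le k\le d-1$, we prove that all fibers of $\mathfrak p_k$ are finite, and we determine the general fiber. It consists of $r^c$ complex stresses, where $c$ is read off from the missing $d$-simplexes. In particular, for odd $r$ almost every real $d$-stress is determined by its trace. If in addition $k>(d+1)/2$, every real $d$-stress is. Injectivity is false in general: for each $d\ge4$ we give a generically realized polytopal $d$-sphere on which two linearly independent $d$-stresses induce the same self-stress.

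# 1 Introduction

Maxwell's correspondence identifies the self-stresses on a 2-sphere drawn in the plane with its polyhedral liftings. For a $d$-sphere realized in $\mathbb R^d$, liftings correspond instead to $d$-stresses, which are carried by the $(d-1)$-cells [14]. The main theorem of Erdahl, Rybnikov and Ryshkov [7, Theorem 6.2] leads from these back to frameworks. On an oriented homology $d$-manifold a $d$-stress determines a reciprocal figure for the star of each cell. The signed volumes of these figures define polynomial mappings
$$\mathfrak p_k: Stress_d\to Stress_k$$
of degree $r=d+1-k$. For $k=2$ the values are self-stresses on the 1-skeleton.

That theorem does not say how much information the trace $\mathfrak p_k(s)$ retains. Its authors expressed the belief that the mappings are injective for generic realizations of simplicial manifolds [7, Section 1]. They conjectured that the Jacobian has maximal rank almost everywhere when $H_1(\Delta,\mathbb Z_2)=0$ [7, Conjecture 6.9].

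For a sphere, $\mathfrak p_k$ is the mapping $\ell\mapsto\ell^r/r!$ on linear forms in an Artinian reduction of the face ring (see Lee [12], Ayzenberg and Masuda [4]). The statement about the Jacobian can therefore be deduced by applying the generic hard Lefschetz theorem [1, 2, 10, 13] to links, and we do not claim it as new. It gives only local information about the fibers. The anisotropy theorems of [9, 10, 13] concern elements with coefficients in a field of rational functions, and do not cover arbitrary real stresses. Global uniqueness is classical for convex reciprocals, by the theorems of Minkowski and Aleksandrov–Fenchel–Jessen [15], and V. Alexandrov [3] treated a class of non-convex polyhedra. For general multi-polytopes the Minkowski problem, which is the case $k=1$, was raised in [4, Question 9.7].

We study the fibers globally, for every closed oriented simplicial homology manifold with a generic realization. Let $2\le k\le d-1$. Our main result, Theorem 7.2, has three parts.

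* No non-zero $d$-stress, real or complex, has zero trace, and all fibers of $\mathfrak p_k$ are finite.
* The space of $d$-stresses splits into $c$ summands, where $c=1$ if there are no missing $d$-simplexes. Almost every stress is determined by its trace up to multiplication of its $c$ components by $r$-th roots of unity.
* If $r$ is odd and $k>(d+1)/2$, then $\mathfrak p_k$ is injective on the whole space of real $d$-stresses.

For even $r$ the stresses $s$ and $-s$ have the same trace. Theorem 7.3 shows that injectivity can also fail for every odd $r\ge3$, with $k=2$. For odd $r$ and $3\le k\le(d+1)/2$ we prove uniqueness only almost everywhere; whether it holds everywhere remains open.

The proofs rest on differentiation with respect to the coordinates of the vertices, a device that Papadakis and Petrotou [13] used in characteristic 2. In characteristic 0 such derivations extend to all of $\mathbb C$, so they apply to every stress, however special. They turn volumes of reciprocals into moments (Section 3), and iterating this proves finiteness (Section 4). Differentiating the equality of two traces produces a family of linear operators. These commute, for the same reason that Harrison's center of a cubic form is commutative [8]. On each joint generalized eigenspace the two stresses are proportional (Section 5). Sections 6 and 7 identify the factors of proportionality.

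## 1.1 Notation

Throughout, $\Delta$ is a finite connected simplicial complex of dimension $d\ge2$ with vertex set $V$. It is a closed oriented homology manifold: the link of each non-empty face $\tau$ has the real homology of a sphere of dimension $d-|\tau|$, and the $d$-simplexes are oriented so that their sum is a cycle. We put $n=d+1$ and $r=n-k$.

Faces are sets of vertices, and $\tau v$ means $\tau\cup\{v\}$. A *ridge* is a face with $d$ vertices. We write $V_\tau=\{v:\tau v\in\Delta\}$. Any two $d$-simplexes containing $\tau$ are joined by a chain of such simplexes in which neighbors share a ridge.

A realization $p:V\to\mathbb R^d$ is *generic* if its coordinates are algebraically independent over $\mathbb Q$. We assume this unless stated otherwise, and put $a_v=(p_v,1)\in\mathbb R^n$. Each vertex has a variable $x_v$, and $x_\tau=\prod_{v\in\tau}x_v$. For a covector $y$ on $\mathbb C^n$ let $\theta_y=\sum_v y(a_v)x_v$. For $T\subset V$, the space of complex linear dependences among the $a_v$, $v\in T$, is denoted by $\Lambda(T)$.

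# 2 Stresses and local liftings

**Definition 2.1** *A $k$-stress is a function $s$ on the faces with $k$ vertices such that, for every face $\rho$ with $k-1$ vertices,*
$$\sum_{v\in V_\rho\setminus\rho}s(\rho v)\,a_v\in \operatorname{span}\{a_w:w\in\rho\}.$$

This is the definition of [7, 12] in homogeneous coordinates. The real $k$-stresses form the space $Stress_k$. We denote the space of *complex* $d$-stresses by $S$.

A linear form $\ell=\sum \ell_vx_v$ assigns heights to the vertices. For a $d$-simplex $\sigma$ let $\ell^\sigma$ be the covector with $\ell^\sigma(a_v)=\ell_v$ for $v\in\sigma$. An ordered ridge $R$ lies in one positively oriented simplex $\sigma=Rv$ and one negatively oriented simplex $\sigma'=Rv'$. Define $[\ell](R)$ by
$$\ell^\sigma-\ell^{\sigma'}=[\ell](R)\,\det(a_R,\cdot).\tag{1}$$
We call $\ell$ a *lifting of $s$ at $\tau$* if $s=[\ell]$ on all ridges containing $\tau$. The next lemma is a form of the Maxwell correspondence of [14].

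**Lemma 2.2** *Each $[\ell]$ belongs to $S$. Each $s\in S$ has a lifting at every non-empty face $\tau$, and also at $\tau=\emptyset$ if $H_1(\Delta,\mathbb R)=0$. The lifting is unique up to adding a form $\theta_y$ and changing the coefficients outside $V_\tau$.*

*Proof.* A function $s$ on the ridges is a stress exactly when the covector-valued chain $\sum_R s(R)\det(a_R,\cdot)\,R$ is a cycle. For $s=[\ell]$ this chain is, up to sign, the boundary of $\sum\ell^\sigma\sigma$.

For $s\in S$, the terms with $R\supset\tau$ give a reduced cycle of codimension one in the link of $\tau$. This cycle bounds; for $\tau=\emptyset$ we use Poincaré duality. So there are covectors $\ell^\sigma$, $\sigma\supset\tau$, satisfying (1) with $s$ in place of $[\ell]$. The number $\ell_v=\ell^\sigma(a_v)$ is the same for adjacent simplexes containing $\tau v$, hence for all of them. This defines a lifting. Finally, $[\ell]$ vanishes on the ridges containing $\tau$ if and only if all $\ell^\sigma$, $\sigma\supset\tau$, coincide. □

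Let $S_\tau$ be the space of restrictions of elements of $S$ to the ridges containing $\tau$. Whenever liftings at $\tau$ exist, the dual space $S_\tau^*$ is $\Lambda(V_\tau)$, with the pairing $\phi(s)=\sum\phi_v\ell_v$.

# 3 Generalized volumes and their moments

For a $d$-simplex $\sigma$ and $\xi\in\mathbb C^n$ write $\xi=\sum_{v\in\sigma}x_v^\sigma(\xi)a_v$, and put $x_v^\sigma=0$ for $v\notin\sigma$. Let $\det\sigma$ be the determinant of the $a_v$, $v\in\sigma$, in positive order. For a homogeneous polynomial $g(x)$ set
$$I(g)(\xi)=\sum_\sigma\frac{g(x^\sigma(\xi))}{\det\sigma\,\prod_{v\in\sigma}x_v^\sigma(\xi)}.\tag{2}$$
This is the expression of Lawrence [11] and Brion [5]; see also [4, 10].

The poles of the summands are simple and lie on the spans of ridges. They cancel in pairs, because in the notation of (1)
$$\det\sigma\cdot x^\sigma_v=\det(a_R,\xi)=-\det\sigma'\cdot x^{\sigma'}_{v'},$$
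and $x^\sigma=x^{\sigma'}$ on the span of $R$. So $I(g)$ is a homogeneous polynomial in $\xi$ of degree $\deg g-n$. It is zero if $\deg g<n$. If $\deg g=n$ it is a number, which we denote by $\langle g\rangle$.

By (2), $I$ vanishes on monomials whose support is not a face, and
$$I(\theta_yg)=y(\xi)I(g),\qquad\langle\theta_y g\rangle=0\ \ (\deg g=n-1),\qquad \langle x_R\ell\rangle=[\ell](R).$$

Let $\Phi$ be a homogeneous polynomial expression of degree $j<n$ in several $d$-stresses, and let $g$ be a monomial of degree $n-j$. Define $\langle\Phi g\rangle$ by replacing each stress with a lifting at the support of $g$. If the support is not a face, put $\langle\Phi g\rangle=0$. By Lemma 2.2 the choice of liftings does not matter. Extend linearly in $g$. Liftings at $\tau$ then serve simultaneously for all $g$ divisible by $x_\tau$. We often write $x_v$ for the stress $[x_v]$.

We write $\Phi\sim0$ if $\langle\Phi g\rangle=0$ for all $g$. This relation is preserved under multiplication by a stress, as long as the degree stays below $n$. It suffices to check it on squarefree monomials. Indeed, suppose that the support of $x_v^2g'$ is a face $\tau$. Choose $y$ equal to 1 on $a_v$ and to 0 on the other vectors of $\tau$. Then $\langle\Phi x_v\theta_yg'\rangle=0$ expresses $\langle\Phi x_v^2g'\rangle$ through monomials of larger support.

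**Definition 3.1** *The trace of $s\in S$ on the faces $\tau$ with $k$ vertices is*
$$\mathfrak p_k(s)(\tau)=\frac1{r!}\langle x_\tau s^r\rangle .$$

Thus $\mathfrak p_k(s)=\mathfrak p_k(t)$ if and only if $s^r\sim t^r$. The equilibrium condition at $\rho$ follows from $\langle x_\rho\theta_y\ell^r\rangle=0$, where $\ell$ is a lifting at $\rho$.

Up to a non-zero factor in each coordinate, this is the mapping of [7]. To see this, take a lifting $\ell$ that vanishes on $\tau$. The gradients of the affine functions $\ell^\sigma$, $\sigma\supset\tau$, are the vertices of the reciprocal of $\tau$. Its face corresponding to $\tau v$ lies at signed distance $\ell_v/\operatorname{dist}(p_v,\operatorname{aff}\tau)$ from the origin. Hence the identity
$$\mathfrak p_k(s)(\tau)=\frac1r\sum_{v\in V_\tau\setminus\tau} \ell_v\,\mathfrak p_{k+1}(s)(\tau v)$$
is the cone formula [7, Formula 1]. By induction, the generalized volume of the reciprocal is $\pm(k-1)!\operatorname{vol}(\tau)\,\mathfrak p_k(s)(\tau)$. Such factors affect neither fibers nor ranks.

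Multiplying the $a_v$ by non-zero real numbers only rescales the variables in (2) and the coordinates of stresses. We use algebraically independent multipliers, and *assume from now on that all $n|V|$ coordinates of the $a_v$ are algebraically independent*. Let $K\subset\mathbb R$ be the field they generate. The space $S$ and all brackets are defined over $K$.

Extend each derivation $\partial/\partial a_{v,i}$ of $K$ to a derivation of $\mathbb C$. For $b\in\mathbb C^n$ put $D_{v,b}=\sum_i b_i\,\partial/\partial a_{v,i}$. Derivations act on polynomials coefficientwise. Let $\partial_b$ denote the derivative in $\xi$ in the direction $b$.

**Lemma 3.2** *For every homogeneous $g$ with complex coefficients,*
$$D_{v,b}I(g)=I(D_{v,b}g)-\partial_bI(x_vg),\tag{3}$$
$$\partial_{a_v}I(x_vg)=I\Big(x_v\frac{\partial g}{\partial x_v}\Big).\tag{4}$$

*Proof.* Both identities hold for each summand of (2). This is clear if $v\notin\sigma$, so let $v\in\sigma$ and $D=D_{v,b}$. Differentiating $\xi=\sum x_w^\sigma a_w$ gives $Dx_w^\sigma=-x_v^\sigma\,\partial_bx_w^\sigma$. Cramer's rule gives $D\det\sigma=\det\sigma\cdot\partial_bx_v^\sigma$. Now (3) follows from the product rule. For (4), note that $x_v^\sigma$ cancels from the denominator of the summand of $I(x_vg)$, and that $\partial_{a_v}$ is the partial derivative in the coordinate $x_v^\sigma$. □

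# 4 Finiteness and the Minkowski problem

**Theorem 4.1** *Let $\tau$ be a face, possibly empty, with $j=d-|\tau|\ge1$, and let $\ell$ be a complex linear form. If $\langle x_\tau x_v\ell^j\rangle=0$ for all $v$, then $[\ell]$ vanishes on every ridge containing $\tau$.*

*Proof.* We claim that $I(x_\tau x_v\ell^i)=0$ for all $v$ and all $i\ge0$. For $i<j$ this holds by degree, and for $i=j$ by assumption. Suppose it holds for some $i\ge j$. By linearity, $I(x_\tau\ell^{i+1})=0$ and $I(x_\tau\ell^iD_{v,b}\ell)=0$. Formula (3) gives $\partial_bI(x_\tau x_v\ell^{i+1})=0$ for all $b$. The polynomial $I(x_\tau x_v\ell^{i+1})$ is homogeneous of positive degree, so it vanishes. This proves the claim.

Consequently $I(x_\tau\ell^i)=0$ for all $i\ge0$. The Vandermonde determinant over $\mathbb C(\xi)$ shows that, for each covector $y$,
$$\sum_{\sigma\supset\tau,\ \ell^\sigma=y}\ \frac1{\det\sigma\,\prod_{v\in\sigma\setminus\tau}x_v^\sigma(\xi)}=0 .$$
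Suppose that a ridge $R=\sigma\cap\sigma'$ contains $\tau$ and that $\ell^\sigma\ne\ell^{\sigma'}$. Distinct ridges span distinct hyperplanes. So for $y=\ell^\sigma$ exactly one term of the sum has a pole along the span of $R$, a contradiction. □

We recall a standard fact. Suppose that forms of the same positive degree over $K$ have no common complex zero except the origin. Then the polynomial ring is integral over the subring they generate. The mapping they define has finite fibers, and its differential is injective outside a hypersurface defined over $K$.

**Corollary 4.2** *Let $2\le k\le d$, or let $k=1$ and $H_1(\Delta,\mathbb R)=0$. Then $\mathfrak p_k$ has no non-trivial zero on $S$, its fibers are finite, and its differential is injective almost everywhere. For $|\tau|=k-1$ the same holds for the mapping $S_\tau\to S_\tau^*$, $\alpha\mapsto\langle x_\tau\alpha^r\,\cdot\,\rangle$.*

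*Proof.* Apply Theorem 4.1 to liftings at the faces with $k-1$ vertices. □

For closed manifolds this contains Conjecture 6.9 of [7]. If $H_1(\Delta,\mathbb R)=0$, then $\mathfrak p_1$ acts between spaces of the same dimension $|V|-n$. By Bézout's theorem every complex 1-stress has $d^{|V|-n}$ preimages, counted with multiplicity. For odd $d$, complex conjugation then shows that every real 1-stress has a real preimage. So in this case the non-convex Minkowski problem is always solvable.

**Remark 4.3** *Genericity is needed. Realize the boundary of the cross-polytope by sending its pairs of opposite vertices to the vertices of a $d$-simplex. For such a pair $u,v$ the form $x_u+x_v$ equals some $\theta_y$. Hence $x_u^2\sim0$, although $[x_u]\neq0$.*

# 5 Commuting operators on a star

Let $F(X,Y)$ be a form of degree $e$, $2\le e\le n-2$, whose coefficients are algebraic numbers. Given $s,t\in S$, we write $F_1,F_2$ for its two partial derivatives evaluated at $(s,t)$.

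**Proposition 5.1** *Suppose that $J$ is a linear operator on $S$, and that*
$$F(s,t)\sim0,\qquad F_1\,\alpha+F_2\,J\alpha\sim0\quad\text{for all }\alpha\in S.\tag{5}$$
*Let $\tau$ be a face with $n-1-e$ vertices, and let $\ell,m$ be liftings of $s,t$ at $\tau$. Put $B(\alpha,\beta)=\langle x_\tau F_2\,\alpha\beta\rangle$ and $U=S/\ker B$.*

*Then $J$ induces a self-adjoint operator on $U$. Moreover, $U$ is a direct sum of $J$-invariant subspaces $U_i$, on each of which $J$ has a single eigenvalue $\lambda_i$, with the following property. Let $T_i\subset V_\tau$ be the set of vertices $v$ for which $x_v$ has a non-zero component in $U_i$. Then there is a covector $y_i$ such that*
$$m_v=\lambda_i\ell_v+y_i(a_v)\qquad\text{for all }v\in T_i.\tag{6}$$

*Proof.* Choose $u\in\tau$ and put $\rho=\tau\setminus u$. For any vertex $v$ let $B_v(\alpha,\beta)=\langle x_\rho x_vF_2\,\alpha\beta\rangle$, so that $B=B_u$. By (5),
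$$B_v(J\alpha,\beta)=-\langle x_\rho x_vF_1\,\alpha\beta\rangle.\tag{7}$$
Thus $J$ is self-adjoint and acts on $U$. The space $U$ is a quotient of $S_\tau$, so it is spanned by the $x_v$, and $x_v=0$ in $U$ for $v\notin V_\tau$.

The conclusion does not depend on the choice of liftings, so we may take $L_u=(\ell,m)$ to be a pair of liftings at $u$. For each other vertex $v$ fix a pair $L_v$ of liftings of $s,t$ at $v$. If $uv$ is a face, choose $L_v$ to agree with $L_u$ on $V_{uv}$, as Lemma 2.2 allows. Below, the vertices $u,v,w,z$ need not be distinct.

*Step 1: derivatives of stresses.* Fix $v$ and $b$, and let $D=D_{v,b}$. For a vertex $w$ take a pair $(\ell',m')$ of liftings at $w$, agreeing with $L_v$ on $V_{vw}$ if $vw$ is a face. For a ridge $R\ni w$, formula (3) gives
$$[D\ell'](R)=D(s(R))+\partial_bI(x_Rx_v\ell').$$
On the right, $\ell'$ may be replaced by the first member of $L_v$. So the right side is a function $\dot s(R)$ that does not depend on $w$. Near each vertex it agrees with a stress, hence $\dot s\in S$, and $D\ell'$ is a lifting of $\dot s$ at $w$. Define $\dot t$ in the same way, and put $\gamma_{v,b}=\dot t-J\dot s$.

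Apply $D$ to the equality $\langle x_\rho x_wx_zF(\ell',m')\rangle=0$. Since $F_1\dot s+F_2\dot t\sim F_2\gamma_{v,b}$, formula (3) yields
$$B_w(\gamma_{v,b},x_z)=\partial_bI\big(x_\rho x_vx_wx_zF(L_v)\big).\tag{8}$$
If $vw$ is not a face, it follows that $B_w(\gamma_{v,b},\cdot)=0$. If $vw$ is a face, then for every $\alpha\in S$
$$B_w(\gamma_{v,b},\alpha)=\partial_bI\big(x_\rho x_vx_w\tilde\alpha F(L_v)\big),\tag{9}$$
where $\tilde\alpha$ is a lifting of $\alpha$ at $w$. Any lifting at $vw$ gives the same value, because adding $\theta_y$ changes the right side by $y(b)\langle x_\rho x_vx_wF(s,t)\rangle=0$. Our choice of the pairs $L_v$ now gives, for all $v$,
$$B_u(\gamma_{v,b},\cdot)=B_v(\gamma_{u,b},\cdot).\tag{10}$$

*Step 2: the operators.* By (8),
$$B(\gamma_{v,b},x_z)=\partial_bI\big(x_\tau x_vx_zF(\ell,m)\big).$$
This is symmetric in $v,z$ and linear in $b$. As $B$ is non-degenerate on $U$, the rule $G_bx_v=\gamma_{v,b}$ defines self-adjoint operators $G_b$ on $U$, depending linearly on $b$.

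Take $b=a_v$ and use (4). The operator $x_v\,\partial/\partial x_v$ sends $x_\tau x_z$ to a multiple of itself, and this term contributes zero since $F(s,t)\sim0$. What remains is $\langle x_\tau x_vx_z(\ell_vF_1+m_vF_2)\rangle$. By (7), we obtain in $U$
$$G_{a_v}x_v=(m_v-\ell_vJ)\,x_v.\tag{11}$$

*Step 3: commutativity.* By (10) and (7),
$$B(G_bx_v,Jx_w)=-\langle x_\rho x_vx_wF_1\gamma_{u,b}\rangle.$$
This is symmetric in $v,w$, so $JG_b=G_bJ$.

Next fix $v,w$ and consider the alternating bilinear form
$$\kappa(b,b')=B(G_bx_v,G_{b'}x_w)-B(G_{b'}x_v,G_bx_w).$$
With $\alpha=\gamma_{u,b}$, formula (10) gives
$$\kappa(b,b')=B_v(\gamma_{w,b'},\alpha)-B_w(\gamma_{v,b'},\alpha).$$
This is zero if $vw$ is not a face. Otherwise $L_w=L_v+(\theta_y,\theta_{y'})$ on $V_{vw}$ for some $y,y'$. Expand $F(L_w)-F(L_v)$ and use (9). Terms with two or more factors $\theta$ vanish by degree, so
$$\kappa(b,b')=y(b')\langle x_\rho x_vx_wF_1\alpha\rangle+y'(b')\langle x_\rho x_vx_wF_2\alpha\rangle .$$
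If $uvw$ is a face, then $L_v$ and $L_w$ both agree with $L_u$ on a $d$-simplex containing it, and $y=y'=0$. If $uvw$ is not a face, the last bracket equals $B_v(\gamma_{u,b},x_w)$, which is zero by (8). Then $\kappa$ is an alternating form of rank at most one, and so it is zero. Thus $\kappa=0$ in all cases, and the $G_b$ commute.

*Step 4.* Let $U_i$ be the joint generalized eigenspaces of $J$ and the $G_b$. The eigenvalue of $G_b$ on $U_i$ is a linear function $y_i(b)$. For $v\in T_i$, formula (11) shows that $G_{a_v}+\ell_vJ$ has the eigenvalue $m_v$ on $U_i$. Its only eigenvalue there is $y_i(a_v)+\lambda_i\ell_v$. This proves (6). □

# 6 Missing simplexes and splittings of stresses

A *missing $d$-simplex* is a set of $n$ vertices which is not a face, although all its proper subsets are. Let $\Delta^+$ be $\Delta$ with all missing $d$-simplexes added, and put
$$c=\dim H_d(\Delta^+,\mathbb R).$$
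If there are no missing $d$-simplexes, then $c=1$. If $H_1(\Delta,\mathbb R)=0$, then $c$ exceeds their number by one.

Let $\mathcal Z$ be the space of linear operators $E$ on $S$ such that $(E\alpha)\beta\sim\alpha(E\beta)$ for all $\alpha,\beta\in S$.

**Proposition 6.1** *Let $d\ge3$. There is a decomposition $S=W_1\oplus\dots\oplus W_c$ into non-zero subspaces such that $\mathcal Z$ is spanned by the projections $\pi_i$ onto them. If $\alpha\in W_i$, $\beta\in W_j$ and $i\ne j$, then $\alpha\beta\sim0$.*

*Proof.* Since $n\ge4$, the relation $\sim$ is defined for triple products. For $E,E'\in\mathcal Z$,
$$(EE'\alpha)\beta\gamma\sim(E'\alpha)(E\beta)\gamma\sim\alpha(E\beta)(E'\gamma)\sim(E\alpha)\beta(E'\gamma)\sim(E'E\alpha)\beta\gamma.$$
Taking $\beta,\gamma$ among the $x_v$ shows that $EE'=E'E$. Hence $\mathcal Z$ is a commutative algebra. If $E^2=0$, then $(E\alpha)^2\sim\alpha(E^2\alpha)=0$, and $E=0$ by Corollary 4.2. So $\mathcal Z$ has no nilpotents and is a product of copies of $\mathbb C$. Its primitive idempotents give the decomposition, and $\alpha\beta=(\pi_i\alpha)\beta\sim\alpha(\pi_i\beta)=0$.

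It remains to identify $\mathcal Z$ with the space of complex $d$-cycles $z=\sum z_\sigma\sigma$ of $\Delta^+$. Define $\langle\cdot\rangle_z$ by (2), summing over $\Delta^+$ with weights $z_\sigma$. The poles still cancel, since $z$ is a cycle. Put
$$(E_z\alpha)(R)=\langle x_R\ell\rangle_z,$$
where $\ell$ is a lifting of $\alpha$ at a vertex of $R$. Liftings at $u,u'\in R$ differ by some $\theta_y$ on $V_{uu'}$. This set contains every $d$-simplex of $\Delta^+$ through $R$, because $n\ge4$. So $E_z\alpha$ is well defined.

Let $\tau$ be a face with $n-2$ vertices. Take liftings $\ell,m$ of $\alpha,\beta$ at a vertex of $\tau$, both vanishing on $\tau$. The identity $\langle x_\tau\theta_y\ell\rangle_z=0$ shows that $E_z\alpha$ is a stress. Furthermore,
$$\langle x_\tau(E_z\alpha)\beta\rangle=\sum_{v\in V_\tau\setminus\tau}m_v\,(E_z\alpha)(\tau v)=\langle x_\tau\ell m\rangle_z$$
is symmetric in $\alpha,\beta$, so $E_z\in\mathcal Z$. For $v\in\sigma$ we have $(E_zx_v)(\sigma\setminus v)=z_\sigma/\det\sigma$, so $z\mapsto E_z$ is injective.

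Conversely, let $E\in\mathcal Z$ and let $\sigma$ be any set of $n$ vertices. By the definition of $\mathcal Z$, the number $\omega_\sigma=\langle x_{\sigma\setminus v}(Ex_v)\rangle$ is the same for all $v\in\sigma$. Hence it vanishes unless $\sigma\in\Delta^+$. For a ridge $R$ and $y=\det(a_R,\cdot)$ we have $[\theta_y]=0$, and so
$$0=(E[\theta_y])(R)=\sum_{v\notin R}\det(a_R,a_v)\,\omega_{Rv}.$$
Thus $z_\sigma=\omega_\sigma\det\sigma$ defines a cycle.

The operator $E'=E-E_z\in\mathcal Z$ satisfies $(E'x_v)(R')=0$ for every ridge $R'$ not containing $v$. Given $\alpha$ and $v\in R$, choose a lifting $\ell$ of $\alpha$ at $R\setminus v$ that vanishes on $R$. Then
$$(E'\alpha)(R)=\langle x_{R\setminus v}\,\alpha\,(E'x_v)\rangle=\sum_{w\notin R}\ell_w\langle x_{R\setminus v}x_w(E'x_v)\rangle=0.$$
So $E=E_z$, and $\dim\mathcal Z=c$. □

# 7 Recovering a $d$-stress from its trace

Call $s\in S$ *generic* if its coordinates in a basis defined over $K$ are algebraically independent over $K$. Extend the partial derivatives in these coordinates to $\mathbb C$. Their linear combinations are derivations $\delta_\alpha$, linear in $\alpha\in S$, that vanish on $K$ and satisfy $\delta_\alpha s=\alpha$. They map stresses to stresses. As in Connelly's work on global rigidity [6], we use genericity to compare the differentials at two points of one fiber.

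**Lemma 7.1** *Let $2\le k\le d-1$, let $s$ be generic, and let $t\in S$ satisfy $\mathfrak p_k(t)=\mathfrak p_k(s)$. Put $J\alpha=\delta_\alpha t$. Then $t=Js$, $J^r=1$, $J\in\mathcal Z$, and the eigenspaces of $J$ are defined over $K$.*

*Proof.* Applying $\delta_\alpha$ to $t^r\sim s^r$ gives (5) for $F=Y^r-X^r$. Fix a face $\tau$ with $k-1$ vertices and apply Proposition 5.1. We have
$$B(J\alpha,\beta)=r\langle x_\tau s^{r-1}\alpha\beta\rangle.\tag{12}$$
By Corollary 4.2 the right side is non-degenerate on $S_\tau$. Therefore $U=S_\tau$. The summand $U_i^*$ of the dual space lies in $\Lambda(T_i)$, so the spaces $\Lambda(T_i)$ span $U^*$. By (6),
$$\phi(t)=\lambda_i\,\phi(s)\qquad\text{for all }\phi\in\Lambda(T_i).\tag{13}$$

We claim that $J^*$ acts on $\Lambda(T_i)$ as the scalar $\lambda_i$. If $\dim\Lambda(T_i)=1$, then $\Lambda(T_i)=U_i^*$ and this is clear. Otherwise choose linearly independent $\phi,\psi\in\Lambda(T_i)$ defined over $K$.

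By Corollary 4.2, $\phi$ satisfies a homogeneous equation of integral dependence over the ring generated by the components of $\mathfrak p_k$. These components take the same values at $t$ and at $s$. So $\phi(t)$ is a root of a monic polynomial in $K[s][X]$ that is homogeneous in $(s,X)$. By Gauss's lemma its minimal polynomial over $K(s)$ is of the same kind. The same holds for $\psi(t)$.

Let $X^N+\sum_j f_jX^{N-j}$ be the minimal polynomial of $\lambda_i$ over $K(s)$. By (13), both $f_j\phi(s)^j$ and $f_j\psi(s)^j$ are forms of degree $j$ in $K[s]$. Since $\phi$ and $\psi$ are coprime, $f_j\in K$. Thus $\lambda_i$ is algebraic over $K$, and $\delta_\alpha\lambda_i=0$. Differentiating (13) for a basis of $\Lambda(T_i)$ defined over $K$ proves the claim.

It follows that $J$ is diagonalizable on $S_\tau$, and that $t=Js$ there. The eigenspaces of $J^*$ are sums of spaces $\Lambda(T_i)$, so the eigenspaces of $J$ in $S_\tau$ are defined over $K$. Take $\alpha,\beta$ defined over $K$ in two different eigenspaces. Then (12) vanishes, since $J$ is self-adjoint. As $s$ is generic, its right side vanishes identically in $s$. By polarization,
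$$\langle x_\tau\alpha\beta g\rangle=0\qquad\text{for all $g$ of degree } r-1.\tag{14}$$
By linearity this holds for all $\alpha,\beta$ in different eigenspaces.

Write $s=\sum s_\lambda$ in $S_\tau$ according to the eigenvalues. Each $s_\lambda$ is non-zero by genericity. By (14), the functional $\langle x_\tau s_\lambda^r\,\cdot\,\rangle$ vanishes on the other eigenspaces. By Corollary 4.2 it is therefore non-zero on some $\alpha$ in the $\lambda$-eigenspace. Since
$$0=\langle x_\tau(t^r-s^r)\alpha\rangle=(\lambda^r-1)\langle x_\tau s_\lambda^r\alpha\rangle,$$
we get $\lambda^r=1$.

Finally, the restriction $S\to\bigoplus_\tau S_\tau$ is injective, is defined over $K$, and commutes with $J$. So $t=Js$ and $J^r=1$ on $S$, and the eigenspaces in $S$ are defined over $K$. By (14), $\alpha\beta\sim0$ for elements of different eigenspaces. Hence $J\in\mathcal Z$. □

**Theorem 7.2** *Let $\Delta$ be a closed connected oriented simplicial homology $d$-manifold, generically realized in $\mathbb R^d$. Let $2\le k\le d-1$ and $r=d+1-k$.*

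*1) On complex $d$-stresses, $\mathfrak p_k$ vanishes only at zero, and all its fibers are finite.*

*2) The summands $W_1,\dots,W_c$ are defined over $\mathbb R$. For all $s$ outside a proper algebraic subset of $S$, the stresses with the same trace as $s$ are exactly the $r^c$ stresses*
$$\zeta_1\pi_1s+\dots+\zeta_c\pi_cs,\qquad \zeta_1^r=\dots=\zeta_c^r=1.$$
*If such an $s$ is real, its fiber contains exactly one real stress for odd $r$, and exactly $2^c$ for even $r$.*

*3) If $r$ is odd and $k>(d+1)/2$, then $\mathfrak p_k:Stress_d\to Stress_k$ is injective.*

*Proof.* Part 1 is contained in Corollary 4.2.

By Proposition 6.1, the stresses listed in part 2 all have the same trace. The algebra $\mathcal Z$ is defined over $K$ and has finitely many idempotents. So the entries of $\pi_i$ are algebraic over $K$, and every $\delta_\alpha$ annihilates them. Apply Lemma 7.1 with $k=d-1$ and $t=(1-2\pi_i)s$. Then $J=1-2\pi_i$, and so $W_i$ is defined over $K\subset\mathbb R$.

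For generic $s$ all $\pi_is$ are non-zero, and Lemma 7.1 shows that the list is the whole fiber. The set of $s$ with these two properties is constructible over $K$ by Chevalley's theorem. It contains the generic points, hence a non-empty Zariski open set. For real $s$ in this set, a stress in the list is real exactly when all $\zeta_i$ are real. This proves part 2.

For part 3, let $s,t$ be arbitrary real stresses with $t^r\sim s^r$. The assumption on $k$ means that $2r-1\le n-2$. For an $r$-th root of unity $\zeta\ne1$ put
$$q_\zeta=\frac{Y^r-X^r}{Y-\zeta X},\qquad F=(Y-\zeta X)\,q_\zeta^2 .$$
Modulo $Y^r-X^r$, the form $F$ is zero, and its partial derivatives are $-\zeta q_\zeta^2$ and $q_\zeta^2$. So Proposition 5.1 applies with $e=2r-1$ and the scalar operator $J=\zeta$.

Let $\tau$ be a face with $n-2r$ vertices, and choose real liftings $\ell,m$ at $\tau$. Since $r$ is odd, $\zeta$ is not real. The imaginary part of (6) therefore shows that on each $T_i$ the form $\ell$ agrees with some $\theta_y$. Hence the component of $s$ in $U_i$ equals that of $[\theta_y]$, which is zero. Thus $s\in\ker B$. As $\tau$ was arbitrary,
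$$s\,q_\zeta(s,t)^2\sim0\qquad\text{for every }\zeta\ne1 .$$
Among the $r$ lines on which $Y^r=X^r$, the form $Xq_\zeta^2$ vanishes on all except $Y=\zeta X$. So for suitable constants $\nu_\zeta$ the form
$$(Y-X)^{2r-1}-\sum_{\zeta\ne1}\nu_\zeta Xq_\zeta^2$$
vanishes on all these lines, and is divisible by $Y^r-X^r$. It follows that $(t-s)^{2r-1}\sim0$, that is, $\mathfrak p_{n-2r+1}(t-s)=0$. Since $n-2r+1\ge2$, Corollary 4.2 gives $t=s$. □

The exceptional set in part 2 is needed. For even $r$, take opposite vertices $u,v$ of a cross-polytope, where $c=1$. Then $[x_u]+[x_v]$ and $[x_u]-[x_v]$ have the same trace, and they do not agree up to sign. The next theorem covers odd degrees as well, and shows that part 3 does not extend to all $k$.

**Theorem 7.3** *Let $d\ge4$, and let $\Delta$ be the join of the boundary of a $(d-2)$-simplex with the boundary of an octahedron. For a non-empty open set of realizations of $\Delta$ in $\mathbb R^d$, and hence for some generic ones, there are linearly independent real $d$-stresses $s,t$ with $\mathfrak p_2(s)=\mathfrak p_2(t)$.*

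*Proof.* Here $r=d-1\ge3$. Name the vertices of the simplex $1,\dots,r$, and the opposite pairs of the octahedron $i^\pm$, $i=1,2,3$. Since $|V|=n+4$, the real dependences among the $a_v$ form a 4-dimensional subspace of $\mathbb R^V$. It is the common zero set of the forms $\theta_y$. We specify such a subspace by writing the $x_v$ as linear forms in coordinates $z_0,\dots,z_3$.

Put $w=z_1+z_2+z_3$, and start from
$$x_{i^\pm}=z_0\pm z_i,\quad x_i=\eta(w-\mu z_i)\quad(i=1,2,3),\qquad x_j=z_0\quad(4\le j\le r),$$
$$\ell=z_0+w,\qquad m=z_0-w.$$
The three quadrics $x_{i^+}x_{i^-}$ meet transversally in the eight projective points $(1,\pm1,\pm1,\pm1)$. We require that
$$\ell^r-m^r=x_1\cdots x_r\quad\text{at these eight points.}\tag{15}$$
Both sides are symmetric and odd in $(z_1,z_2,z_3)$. So (15) amounts to
$$\eta^3(1-\mu)^2(1+\mu)=2^r,\qquad \eta^3(3-\mu)^3=4^r-(-2)^r.$$
The ratio of the left sides takes all positive values for $1<\mu<3$. Hence there is a real solution $(\eta,\mu)$, which we fix.

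Regard (15) as eight equations for the eight coefficients of $\ell,m$. We check that their Jacobian is invertible. Suppose that $\alpha,\beta$ are affine functions of $z_1,z_2,z_3$ with
$$(1+w)^{r-1}\alpha=(1-w)^{r-1}\beta$$
at the eight points. The three points with $w=1$ force $\alpha=A(1-w)$, and the three with $w=-1$ force $\beta=A'(1+w)$. The points with $w=\pm3$ then give $A'=(-2)^{r-2}A$ and $A=(-2)^{r-2}A'$. As $r\ge3$, we get $A=A'=0$.

Now perturb the forms $x_v$ slightly. The eight points move smoothly. By the implicit function theorem, (15) still has a real solution with $\ell,m$ linearly independent. The quadrics form a reduced complete intersection, so they generate the homogeneous ideal of the eight points.

Write $\ell,m$ as linear forms in the variables $x_v$. Then $\ell^r-m^r$ lies in the ideal generated by the $\theta_y$ and the non-face monomials $x_1\cdots x_r$ and $x_{i^+}x_{i^-}$. Thus $s=[\ell]$ and $t=[m]$ have the same trace. They are linearly independent by Lemma 2.2.

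The perturbed subspaces fill an open subset of the Grassmannian. So they are the dependence spaces of an open set of configurations $(a_v)$. We keep those in general position with non-zero last coordinates, and divide each $a_v$ by its last coordinate. This gives an open set of realizations. □

For odd $r$ and $k\ge2$, Theorems 7.2 and 7.3 decide the question of injectivity except when $3\le k\le(d+1)/2$. In that range any failure is confined to a proper algebraic subset of $Stress_d$. We expect that there is none.

**Conjecture 7.4** *Under the assumptions of Theorem 7.2, $\mathfrak p_k$ is injective on $Stress_d$ whenever $r$ is odd and $k\ge3$.*

# References

[1] K. Adiprasito, Combinatorial Lefschetz theorems beyond positivity, arXiv:1812.10454.

[2] K. Adiprasito, S. A. Papadakis, V. Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles, arXiv:2101.07245.

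[3] V. Alexandrov, Minkowski-type and Alexandrov-type theorems for polyhedral herissons, arXiv:math/0211286.

[4] A. Ayzenberg, M. Masuda, Volume polynomials and duality algebras of multi-fans, arXiv:1509.03008.

[5] M. Brion, The structure of the polytope algebra, *Tôhoku Math. J.* 49 (1997).

[6] R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* 33 (2005).

[7] R. M. Erdahl, K. A. Rybnikov, S. S. Ryshkov, On traces of $d$-stresses in the skeletons of lower dimensions of homology $d$-manifolds, arXiv:math/9902160.

[8] D. K. Harrison, A Grothendieck ring of higher degree forms, *J. Algebra* 35 (1975).

[9] K. Karu, M. Larson, A. Stapledon, Differential operators, anisotropy, and simplicial spheres, arXiv:2412.04561.

[10] K. Karu, E. Xiao, On the anisotropy theorem of Papadakis and Petrotou, arXiv:2204.07758.

[11] J. Lawrence, Polytope volume computation, *Math. Comp.* 57 (1991).

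[12] C. W. Lee, P.L.-spheres, convex polytopes, and stress, *Discrete Comput. Geom.* 15 (1996).

[13] S. A. Papadakis, V. Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

[14] K. Rybnikov, Stresses and liftings of cell-complexes, *Discrete Comput. Geom.* 21 (1999).

[15] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
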